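\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\pl}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\mathring{\nabla}}
\newcommand{\sg}{\mathring{\sigma}}
\newcommand{\La}{\mathring{\Delta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvo}{\mathring{\operatorname{div}}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\betab}{\underline{\beta}}
\newcommand{\pb}{\underline{p}}
\newcommand{\cb}{\underline{c}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ADM}{\mathrm{ADM}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

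\title[Angular Momentum from Spatial to Null Infinity]{Conservation of Angular Momentum from Spatial Infinity to Null Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Chen-Wang-Yau angular momentum at null infinity, in the form computed by Keller-Wang-Yau, converges to the ADM angular momentum at early retarded times. All hypotheses are placed on the Cauchy data. They solve the vacuum constraints and satisfy the Regge-Teitelboim conditions, with leading terms of arbitrary size. We construct Bondi-Sachs coordinates near spatial infinity, show that the angular momentum of each cut is finite without appeal to peeling, and prove that the news decays. This yields the balance law between the ADM angular momentum, the angular momentum of a cut, and the radiated flux. When the linear momentum vanishes, the limit is the same in every supertranslation frame. The limit of the Dray-Streubel angular momentum differs from it by an explicit term, which can be made arbitrarily large.
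\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
The angular momentum of an isolated gravitating system can be measured in two places. At spatial infinity it is the ADM angular momentum of the initial data. At future null infinity it depends on the retarded time, because gravitational waves carry some of it away. The two measurements should differ by the amount radiated. We prove this for solutions of the Cauchy problem for the vacuum Einstein equations. We begin by recalling the quantities involved.

In Bondi-Sachs coordinates $(u,r,\theta)$, $\theta\in S^2$, the spacetime metric is \cite{BVM,Sachs}
\begin{equation}\label{BS}
g=-UVdu^2-2Ududr+r^2q_{AB}(d\theta^A+W^Adu)(d\theta^B+W^Bdu),
\end{equation}
where $q$ has the same area form as the round metric $\sg$. We use only the following part of the usual expansion, for some $\delta>0$:
\begin{equation}\label{BSexp}
\begin{aligned}
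q_{AB}&=\sg_{AB}+\frac{C_{AB}}{r}+O(r^{-1-\delta}),& U&=1+O(r^{-2}),\\
W^A&=\frac{\na_BC^{AB}}{2r^2}+O(r^{-2-\delta}),& V&=1-\frac{2m}{r}+O(r^{-1-\delta}).
\end{aligned}
\end{equation}
Here $m$ is the mass aspect, $C$ is the shear, and $\pl_uC$ is the news. The closed potential of $C$ is the function $c$ with modes $\ell\ge2$ such that $\na^A\na^BC_{AB}=\frac12\La(\La+2)c$.

Let $Y^k$ be the rotation field of $S^2$ about the $k$-th axis. Let $\zeta$ be the connection one-form of the normal bundle of the sphere $\Sigma_{u,r}$, as defined in Section 2. We set
\begin{equation}\label{Jdef}
\tilde J^k(u)=-\frac1{8\pi}\lim_{r\to\infty}\int_{\Sigma_{u,r}}\zeta(Y^k)\,dA,\qquad
J^k(u)=\tilde J^k(u)-\frac1{8\pi}\int_{S^2}c\,Y^k(m).
\end{equation}
If the metric has a full expansion in $1/r$, with angular momentum aspect $N_A$, then the expansion of the connection one-form in \cite[Section 3]{KWY} gives
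\[
J^k=\frac1{8\pi}\int_{S^2}(Y^k)^A\Big(N_A-\frac14C_{AB}\na_DC^{DB}-c\na_Am\Big).
\]
Thus $\tilde J$ is the angular momentum of Dray-Streubel \cite{DS}. The quantity $J$ is the one that Keller-Wang-Yau \cite{KWY} found as the limit of the quasi-local angular momentum of Chen-Wang-Yau \cite{CWY}. Its total flux is supertranslation invariant \cite{CKWWY,CWWY}, provided that the news decays like $|u|^{-1-\varepsilon}$.

\subsection{}
For energy-momentum, the comparison of null and spatial infinity goes back to Ashtekar and Magnon-Ashtekar \cite{AM}. For angular momentum it is obstructed by supertranslations, and Penrose \cite{Pen} questioned whether radiated angular momentum can be discussed rigorously at all. Ashtekar-Streubel \cite{AS} treated stationary spacetimes. Interest in the general case was renewed by Strominger's conjecture \cite{Str} that the asymptotic charges are conserved across spatial infinity.

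The closest earlier results are those of Prabhu-Shehzad \cite{PS}, Comp\`ere-Gralla-Wei \cite{CGW} and Ashtekar-Khera \cite{AK}. They derive the matching of angular momentum from asymptotic conditions that are imposed on the spacetime where null and spatial infinity meet. In \cite{AK}, for example, the leading magnetic part of the Weyl tensor is required to vanish. Comp\`ere-Robert \cite{CR} allow tails and the failure of peeling, and they point out that they do not derive their asymptotics from initial data. Veneziano-Vilkovisky \cite{VV} argued that the ADM value is attained in the frame where the initial shear vanishes. This suggests that $J$ is the right quantity to compare; see Javadinezhad-Porrati \cite{JP}.

On the side of the Cauchy problem, null infinity was constructed by Christodoulou-Klainerman \cite{CK} and, in the exterior region, by Klainerman-Nicol\`o \cite{KN}. Later proofs include \cite{HV,Hintz,Shen}, and Graf \cite{Graf} derived an evolution law for angular momentum along null infinity. The data in these works agree with Schwarzschild or Minkowski data to leading order. The mass aspect then tends to a constant, and the last term of \eqref{Jdef} plays no role at $u=-\infty$. Bieri \cite{Bieri} and Kadar-Kehrberger \cite{KK} allow slower decay, for which the angular momentum need not be finite. Luk-Oh-Warnick \cite{LOW} recently proved stability, including an exterior version, in a Newman-Unti gauge.

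The difficulty is that angular momentum sits at order $|x|^{-2}$ in the metric. When the term of order $|x|^{-1}$ is anisotropic, its square has the same size, and all such nonlinear contributions must be accounted for. To our knowledge, no earlier work derives the balance law from Cauchy data in this situation.

\subsection{}
Let $(M,\bar g,k)$ be a smooth vacuum initial data set, where $k(X,X')=g(\nabla_Xn,X')$ and $n$ is the future unit normal. We assume that $M$ has an end with coordinates $x$ in which, for some $0<\delta_0\le1$,
\begin{equation}\label{RT}
\bar g_{ij}=\delta_{ij}+\frac{h_{ij}(\theta)}{|x|}+O(|x|^{-1-\delta_0}),\qquad
k_{ij}=\frac{\kappa_{ij}(\theta)}{|x|^2}+O(|x|^{-2-\delta_0}).
\end{equation}
Here $\theta=x/|x|$, the functions $h_{ij}$ are even, the functions $\kappa_{ij}$ are odd, and the remainders may be differentiated. These are the conditions of Regge-Teitelboim \cite{RT}. With $\Pi=k-(\tr k)\bar g$, the ADM quantities are
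\[
P_i=-\frac1{8\pi}\lim_{R\to\infty}\int_{|x|=R}\Pi(\nu,\pl_i),\qquad
J^k_{\ADM}=\frac1{8\pi}\lim_{R\to\infty}\int_{|x|=R}\Pi(\nu,Y^k).
\]
The signs agree with \cite{KWY}, where the Kerr spacetime has $J^3=-Ma$. Throughout the paper $\delta=\delta_0/10$.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that the vacuum data satisfy \eqref{RT}. Then a region $\{u\le u_0\}$ of the future development carries Bondi-Sachs coordinates, of any prescribed finite differentiability, in which \eqref{BSexp} holds. On $M$ they satisfy $u=-|x|+O(|x|^\delta)$ and $\theta=x/|x|+O(|x|^{\delta-1})$. The retarded time can be changed by an arbitrary supertranslation. In each of these coordinate systems the following hold.
\begin{enumerate}
\item The limit in \eqref{Jdef} exists for every $u\le u_0$.
\item As $u\to-\infty$, we have $m=m^\circ+O(|u|^{-3\delta})$ and $\pl_uC=O(|u|^{-1-3\delta})$. The function $m^\circ$ is determined by $h$ and $\kappa$.
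\item There is a point $b\in\R^3$ such that
\[
\lim_{u\to-\infty}J(u)=J_{\ADM}+b\times P,
\]
which is the ADM angular momentum about $b$. If $P=0$, then
\[
J(u)=J_{\ADM}+O(|u|^{-\delta}).
\]
\item With $c_-=\lim_{u\to-\infty}c$, we have the balance law
\begin{align*}
\tilde J^k(u)={}&(J_{\ADM}+b\times P)^k+\frac1{8\pi}\int_{S^2}c_-Y^k(m^\circ)\\
&-\frac1{32\pi}\int_{-\infty}^u\!\int_{S^2}\pl_uC^{AB}\,\Lie_{Y^k}C_{AB}.
\end{align*}
\end{enumerate}
\end{theorem}

There is no smallness assumption, no condition on the magnetic part of the Weyl tensor, and no condition on the rest of $M$. The theorem identifies the term $-c\na_Am$ of \cite{KWY}, which arose there from the optimal isometric embedding equation, as exactly the correction needed to recover the ADM value. Part (2) verifies the decay hypothesis of \cite{CKWWY,CWWY} at $u=-\infty$. We do not treat the center-of-mass.

The proof rests on two observations. First, the leading curvature is encoded by two functions on $S^2$, one electric and one magnetic. The nonlinear contributions to angular momentum pair such a function with its own rotational derivative, and these pairings vanish. Second, the remaining contributions depend on the position of the cut. Once the term $-c\na_Am$ is included, they combine into an expression that is odd under time reversal, and this expression vanishes by the parity conditions.

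The paper is organized as follows. Section 2 collects notation and structure equations. Section 3 describes the linearized curvature, and Section 4 constructs the exterior spacetime and compares its curvature with the linearized one. In Section 5 we compute the data at null infinity of one outgoing null hypersurface, and in Section 6 we evaluate its angular momentum. Section 7 constructs the Bondi-Sachs coordinates and proves the balance law. Section 8 gives time-symmetric data for which the Dray-Streubel limit is arbitrarily large.

\section{Preliminaries}
We work with a large finite number of derivatives, which may drop by a fixed amount at each step. Unless stated otherwise, an $O$-term keeps its size under angular derivatives and under scale invariant derivatives such as $|x|\pl_i$, $r\pl_r$ and $u\pl_u$.

\subsection{Structure equations}
Let $\Sigma$ be a spacelike sphere with metric $\sigma$ and future null normals $L$ (outgoing) and $\Lb$, where $g(L,\Lb)=-2$. We follow the conventions of \cite{CK}:
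\[
\chi(X,X')=g(\nabla_XL,X'),\quad \chib(X,X')=g(\nabla_X\Lb,X'),\quad \zeta(X)=\tfrac12g(\nabla_XL,\Lb).
\]
The null components of the curvature are $\alpha,\beta,\rho,{}^*\!\rho,\betab,\underline\alpha$, and a hat denotes the traceless part. Replacing $L$ by $e^\lambda L$ replaces $\zeta$ by $\zeta-d\lambda$. The mean curvature vector satisfies $|H|^2=-\tr\chi\tr\chib$. The Gauss, Ricci and Codazzi equations read
\begin{equation}\label{GC}
\begin{aligned}
K&=-\tfrac14\tr\chi\tr\chib+\tfrac12\hat\chi\cdot\hat\chib-\rho,\qquad
\operatorname{curl}\zeta={}^*\!\rho-\tfrac12\hat\chi\wedge\hat\chib,\\
\dv\hat\chi&=\tfrac12d\tr\chi+\tfrac12\tr\chi\,\zeta-\hat\chi\cdot\zeta-\beta,\\
\dv\hat\chib&=\tfrac12d\tr\chib-\tfrac12\tr\chib\,\zeta+\hat\chib\cdot\zeta+\betab.
\end{aligned}
\end{equation}
Suppose that the sections of a null hypersurface are moved by the flow of $L$, and that $\nabla_LL=\varkappa L$. Then
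\begin{align}
L\tr\chi&=\varkappa\tr\chi-\tfrac12(\tr\chi)^2-|\hat\chi|^2,\label{ray}\\
\Lie_L\zeta+\tr\chi\,\zeta&=\dv\hat\chi-\tfrac12d\tr\chi-d\varkappa,\label{zeta}\\
L\tr\chib+(\tr\chi+\varkappa)\tr\chib&=-2K-2\dv\zeta+2|\zeta|^2.\label{trchib}
\end{align}

\subsection{Tensors on the sphere}
We write $f_\ell$ for the $\ell$-th spherical harmonic mode of $f$, and $\dvo$ for the divergence of $\sg$. Put
\[
F(f)=\na^2f-\tfrac12\La f\,\sg,\qquad \D=\tfrac12\La(\La+2),
\]
so that $\dvo F(f)=\frac12d(\La+2)f$ and $\int F(f)\cdot F(f')=\int f\,\D f'$. A one-form is $df+{*df'}$, and a symmetric traceless two-tensor is $F(f)+{*F(f')}$; see \cite[Appendix B]{KWY}. We call $f$ and $f'$ the closed and co-closed potentials. They are taken to have modes $\ell\ge1$ for one-forms and $\ell\ge2$ for two-tensors.

Fix $Y=Y^k$ and define
\[
[f,f']=\int_{S^2}f\,Y(f').
\]
This bracket is antisymmetric, and functions of $\La$ can be moved from one entry to the other. It vanishes if one entry is even and the other is odd under the antipodal map. We say that $f$ is \emph{subordinate} to a real function $A$ if $f=\sum_\ell\mu_\ell A_\ell$ with $\mu_\ell\in\R$.

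\begin{lemma}\label{schur}
If $f$ and $f'$ are subordinate to the same function, then $[f,f']=0$.
\end{lemma}
\begin{proof}
The field $Y$ preserves each mode, and $[A_\ell,A_\ell]=0$.
\end{proof}

\section{The Linearized Curvature}
The electric and magnetic parts of the Weyl tensor on $M$ are $\mathsf E+O(|x|^{-3-\delta_0})$ and $\mathsf B+O(|x|^{-3-\delta_0})$. Here $\mathsf E$ and $\mathsf B$ are homogeneous of degree $-3$ and even. By the constraint equations they are symmetric, traceless and divergence-free on $\R^3\setminus\{0\}$. They therefore launch a solution of the Bianchi equations of Minkowski spacetime in $\{|t|<|x|\}$. By uniqueness, this solution is homogeneous of degree $-3$ and invariant under $(t,x)\mapsto(-t,-x)$.

We mark its components with a circle. In this section $r=|x|$, $u=t-r$, and $L,\Lb=\pl_t\pm\pl_r$. Among the Bianchi equations are
\begin{equation}\label{linB}
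\begin{aligned}
L(r^3\rho^\circ)&=r^2\dvo\beta^\circ,& L(r^3\,{}^*\!\rho^\circ)&=-r^2\mathring{\operatorname{curl}}\,\beta^\circ,\\
\Lb(r^3\rho^\circ)&=-r^2\dvo\betab^\circ,& L(r^4\beta^\circ)&=r^3\dvo\alpha^\circ.
\end{aligned}
\end{equation}
The reduction to Legendre functions below is familiar; see \cite{HL,Fr,Tro}.

\begin{proposition}\label{linear}
There are smooth functions $m^\circ,\underline m^\circ$ on $S^2$ such that
\begin{equation}\label{legendre}
r^3\rho^\circ=-2\sum_\ell P_\ell(t/r)\,m^\circ_\ell,\qquad r^3\,{}^*\!\rho^\circ=-2\sum_\ell P_\ell(t/r)\,\underline m^\circ_\ell,
\end{equation}
where $P_\ell$ are the Legendre polynomials. Moreover:
\begin{enumerate}
\item For $t\ge0$, we have $\beta^\circ=O(|u|r^{-4})$ and $\alpha^\circ=O(|u|^2r^{-5})$.
\item On each sphere, the closed potentials of $\alpha^\circ$ and $\beta^\circ$ are subordinate to $m^\circ$, and the co-closed potentials are subordinate to $\underline m^\circ$.
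\item At $t=0$, the closed potential of $\betab^\circ$ is minus that of $\beta^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $r^2\rho^\circ=x^ix^j\mathsf E_{ij}$ solves the wave equation. Hence $\Phi=r^3\rho^\circ$, which is a function of $\tau=t/r$ and $\theta$, satisfies
\[
\pl_\tau\big((1-\tau^2)\pl_\tau\Phi_\ell\big)+\ell(\ell+1)\Phi_\ell=0.
\]
The inversion symmetry gives $\Phi_\ell(-\tau)=(-1)^\ell\Phi_\ell(\tau)$, so $\Phi_\ell$ is a multiple of $P_\ell(\tau)$. We have $|P_\ell(0)|\gtrsim(1+\ell)^{-1/2}$ for even $\ell$ and $|P'_\ell(0)|\ge1$ for odd $\ell$. Since the data are smooth, the coefficients decay rapidly. Thus $m^\circ$ is smooth, and $\Phi$ is smooth on $[-1,1]\times S^2$. The same argument applies to ${}^*\!\rho^\circ$.

Now $L\tau=|u|r^{-2}$. The operator $(\dvo,\mathring{\operatorname{curl}})$ on one-forms and the operator $\dvo$ on symmetric traceless two-tensors are elliptic and injective. So \eqref{linB} shows that $r^4|u|^{-1}\beta^\circ$, and then $r^5|u|^{-2}\alpha^\circ$, are smooth functions of $(\tau,\theta)$ up to $\tau=1$. This proves (1). Solving \eqref{linB} mode by mode proves (2). Part (3) holds because $L\tau=\Lb\tau$ at $t=0$.
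\end{proof}

On an outgoing cone, define
\begin{equation}\label{hcirc}
h^\circ(r)=-\frac2r\int_r^\infty(r'-r)\,r'\alpha^\circ(r')\,dr'=O(r^{-3}).
\end{equation}
Then $\pl_r(r^2\pl_rh^\circ)=-2r^2\alpha^\circ$, and
\begin{equation}\label{linid}
r^3\rho^\circ+r^3\dvo\beta^\circ+\tfrac12r^2\dvo\dvo\pl_rh^\circ=-2m^\circ.
\end{equation}
Indeed, the left side is independent of $r$ by \eqref{linB}, and it tends to $-2m^\circ$ as $r\to\infty$.

\section{The Exterior Spacetime}
\subsection{The gauge}
Let $s=|x|-f(x)$ on the end of $M$, where $f=O(|x|^\delta)$. We call $s$ a \emph{radial function}. It need only be finitely differentiable, since it affects the gauge and not the spacetime. Let $\nu$ be the outward unit normal of its level sets in $M$.

Shoot geodesics from $M$ with velocity $L=|\nabla s|(n+\nu)$. Extend $s$ as the affine parameter, so that $L=\pl_s$. Extend $u=-s|_M$ and $\theta=x/|x|$ as constants along the geodesics. Then $L=-\nabla u$. This is a gauge of Newman-Unti type \cite{NU}, normalized on $M$.

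On $M$, let $\Lb$ be the conjugate null normal of the spheres. Let $e$ be the isometry from $(TS^2,\sg)$ to their tangent planes that is symmetric with respect to $\sg$. Extend $\Lb$ and $e$ by parallel transport along $L$, and write $e_A=e(v_A)$ for a local orthonormal frame $v_A$ of $\sg$. For any vector $X$ put
\[
\chi(X)_A=g(\nabla_XL,e_A),\qquad \chib(X)_A=g(\nabla_X\Lb,e_A),
\]
\[
\omega(X)=\Big(-\tfrac12g(\nabla_XL,\Lb),\ g(\nabla_Xe_1,e_2)-\sg(\na_{d\theta(X)}v_1,v_2)\Big).
\]
We use the variables
\[
y=\log|u|,\qquad T=\log(s/|u|),\qquad \xi=e^{-T}=|u|/s,
\]
so that $M=\{T=0\}$. The deviation from Minkowski spacetime is measured by the following tensors on $S^2$:
\begin{gather*}
a_1=s\chi(e)-I,\quad a_2=s\,d\theta(e)-I,\quad a_3=s\,\omega(e),\quad a_4=ds(e),\quad a_5=s\chib(e)+I,\\
a_6=s\chi(\Lb),\quad a_7=|u|\omega(\Lb),\quad a_8=|u|\chib(\Lb),\quad a_9=|u|d\theta(\Lb),\quad a_{10}=\xi(ds(\Lb)+1).
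\end{gather*}
Let $\Psi_0,\dots,\Psi_4$ be the Newman-Penrose components \cite{NP} of the curvature in this frame. They are complex forms of $\alpha$, $\beta$, $(\rho,{}^*\!\rho)$, $\betab$ and $\underline\alpha$. Put
\[
\varphi_k=s^2\xi^{(k-2)/2}\Psi_k.
\]
We define $\Psi_k^\circ$ and $\varphi_k^\circ$ by evaluating the field of Section 3 at $(u,r,\theta)=(u,s,\theta)$. Let $Z$ denote any of $\pl_T$, $\pl_y$ and the Lie derivatives along $Y^1,Y^2,Y^3$. In this section, $O$-terms may be differentiated by $Z$.

\begin{proposition}\label{exterior}
If $R_0$ is large, the coordinates $(u,s,\theta)$ are regular on the whole region $\{u\le-R_0,\ s\ge|u|\}$, which lies in the maximal development. There:
\begin{enumerate}
\item $\xi^{3\delta}a_5$ and the $a_i$ with $i\ne5$ are $O(|u|^{2\delta-1})$, and the latter converge exponentially as $T\to\infty$.
\item $\alpha=\alpha^\circ+O(|u|^{-3\delta}s^{-3}\xi^\delta)$.
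\item $\Psi_k=\Psi_k^\circ+O(|u|^{-3-3\delta})$ for all $k$ when $T\le2$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. It uses energy estimates for the Bianchi equations as in \cite{CK,KN}, with weights modeled on \cite{HV,Hintz}. We include it because we need (2) for anisotropic data.

\subsection{The equations}
For $X=e_A$ or $X=\Lb$ we have $[L,X]=-\nabla_XL$. All connection forms vanish on $L$. Hence each $\Gamma\in\{\chi,\omega,\chib,d\theta,ds\}$ satisfies
\[
\pl_s\Gamma(X)+\chi(X)_A\,\Gamma(e_A)=\mathcal S.
\]
The source $\mathcal S$ is the corresponding component of the curvature $R(L,X)$ when $\Gamma$ is a connection form. It is zero for $d\theta$, and it is minus the first component of $\omega(X)$ for $ds$. Omitting constant coefficients on the right sides, we get
\begin{equation}\label{transport}
\begin{aligned}
(\pl_T+1)a_1&=a_1^2+\xi\varphi_0,& \pl_Ta_2&=a_1(I+a_2),\\
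\pl_Ta_3&=a_1a_3+\xi^{1/2}\varphi_1,& (\pl_T+1)a_4&=a_1a_4+a_3,\\
\pl_Ta_5&=a_1(a_5-I)+\varphi_2,& \pl_Ta_6&=a_1a_6+\xi^{1/2}\varphi_1,\\
\pl_Ta_7&=\xi a_6a_3+\xi\varphi_2,& \pl_Ta_8&=\xi a_6(a_5-I)+\xi^{1/2}\varphi_3,\\
\pl_Ta_9&=\xi a_6(I+a_2),& (\pl_T+1)a_{10}&=\xi a_6a_4+a_7.
\end{aligned}
\end{equation}

The $\varphi_k$ are $s^2$ times the curvature components in the boosted frame $(\xi^{-1/2}L,\xi^{1/2}\Lb,e)$. Multiplying the associated null tetrad by $(s|u|)^{1/2}$ gives
\[
\mathbf l=\pl_T,\qquad \mathbf n=\tfrac12|u|\Lb,\qquad \mathbf m=(s|u|/2)^{1/2}(e_1+ie_2).
\]
Let $\fa$ denote the list
\[
a_1,\quad \xi^{1/2}(a_2,a_3,a_4,a_6,a_8),\quad \xi a_5,\quad a_7,\ a_9,\ a_{10}.
\]
The connection coefficients of the boosted frame, multiplied by $(s|u|)^{1/2}$, differ from their Minkowskian values by constant linear combinations of $\fa$. Also
\[
\mathbf n=(1-\tfrac\xi2)\pl_T-\pl_y+\fa\cdot Z,\qquad \mathbf m=\xi^{1/2}\eth+\fa\cdot Z,
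\]
where $\eth$ is the derivative along $(v_1+iv_2)/\sqrt2$, and all vector fields act through the round connection.

In Minkowski spacetime the Bianchi equations are, for $0\le k\le3$,
\[
\Big(\pl_s+\frac{4-k}s\Big)\Psi_{k+1}=\frac1s\bar\eth\Psi_k,\qquad \Big(\frac12\Lb-\frac{k+1}{2s}\Big)\Psi_k=\frac1s\eth\Psi_{k+1}.
\]
The Bianchi equations of $g$ therefore take the form
\begin{equation}\label{bianchi}
\begin{aligned}
\big(\mathbf l+\tfrac{3-k}2\big)\varphi_{k+1}-\bar{\mathbf m}\varphi_k&=\fa\cdot\varphi,\\
\big(\mathbf n+\tfrac{k-2}2+(1-\tfrac{3k}4)\xi\big)\varphi_k-\mathbf m\varphi_{k+1}&=\fa\cdot\varphi.
\end{aligned}
\end{equation}
For $k=0$, the right sides contain only $\varphi_0$ and $\varphi_1$, apart from one term $a_1\varphi_2$. It comes from the term $\hat\chi\Psi_2$ in the equation for $\Lb\Psi_0$.

At $T=0$, the hypothesis \eqref{RT} gives
\begin{equation}\label{initial}
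a_i=O(|u|^{\delta-1}),\qquad \varphi=O(|u|^{-1}),\qquad \varphi-\varphi^\circ=O(|u|^{-1-4\delta}).
\end{equation}
The $T$-derivatives obey the same bounds, by \eqref{transport} and \eqref{bianchi}.

\subsection{Proof of Proposition \ref{exterior}}
Let $y_0=\log R_0$. We work on the compact region $y_0\le y\le\Lambda-3T$, with $T\ge0$ restricted so that the $y$-interval has length at least one. All constants are independent of $\Lambda$, and we let $\Lambda\to\infty$ at the end. For a large integer $N$, put
\[
\|\psi\|_\gamma(T)=\sum_{|I|\le N}\|e^{\gamma y}Z^I\psi\|_{L^2(dy\,d\sg)}.
\]
Sobolev's inequality gives $\|\psi\psi'\|_{\gamma+\gamma'}\le C\|\psi\|_\gamma\|\psi'\|_{\gamma'}$, along with the usual commutator estimate.

Take $\gamma=1-2\delta$. Assume that the solution exists up to some time and satisfies $\|\varphi\|_\gamma\le K_0\xi^{-3\delta}$. If $y_0$ is large, then $\varphi$ and the initial values of the $a_i$ are small in the unweighted norm. We apply Gronwall's inequality to \eqref{transport} in the order $a_1,\dots,a_{10}$. Only the first equation is nonlinear in its unknown. Since $3\delta<\frac12$, we obtain
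\begin{equation}\label{abounds}
\|a_1\|_\gamma\le C\xi^{1-3\delta},\qquad \|a_5\|_\gamma\le C\xi^{-3\delta},\qquad \|a_i\|_\gamma\le C\quad(i\ne5),
\end{equation}
with $C$ depending on $K_0$. In particular, $\|\fa\|_0\le\varepsilon_0:=Ce^{-\gamma y_0}$, which is as small as we please.

For the $k$-th pair in \eqref{bianchi}, consider the vector field
\[
\mathbf J_k=|\varphi_k|^2\mathbf n+|\varphi_{k+1}|^2\mathbf l-2\operatorname{Re}(\bar\varphi_k\varphi_{k+1}\mathbf m).
\]
It satisfies $dy(\mathbf J_k)=-|\varphi_k|^2$ and
\[
dT(\mathbf J_k)=(1-\tfrac\xi2)|\varphi_k|^2+|\varphi_{k+1}|^2+O(\varepsilon_0)(|\varphi_k|^2+|\varphi_{k+1}|^2).
\]
So $\mathbf J_k$ points out of the region along both $y=y_0$ and $y+3T=\Lambda$. Integrate the divergence of $e^{2\gamma y}\mathbf J_k$ with respect to $dT\,dy\,d\sg$. The result is
\begin{equation}\label{energy}
\frac d{dT}\int e^{2\gamma y}dT(\mathbf J_k)\le-\int e^{2\gamma y}\Big((2\gamma+k-2)|\varphi_k|^2+(3-k)|\varphi_{k+1}|^2\Big)+\cdots.
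\end{equation}
The omitted terms are $C(\xi+\varepsilon_0)$ times the energy of the pair, and the pairing with the right sides of \eqref{bianchi}.

The same inequality holds for $Z^I\varphi$. The Minkowskian operators commute with $\pl_y$ and with rotations, and their commutators with $\pl_T$ have coefficients $O(\xi^{1/2})$. All terms that contain $\fa$ are bounded by $C\varepsilon_0\|\varphi\|_\gamma$. Summing over $k$ and $I$, we obtain an energy $\mathcal E\simeq\|\varphi\|_\gamma^2$ such that
\[
\mathcal E'\le(4\delta+C\xi^{1/2}+C\varepsilon_0)\mathcal E.
\]
Since $\xi^{1/2}$ is integrable in $T$, it follows that $\|\varphi\|_\gamma\le C_0\xi^{-2\delta-C\varepsilon_0}$, with $C_0$ independent of $K_0$. Choosing $K_0=2C_0$, and then $y_0$ large, improves the assumed bound.

Higher norms satisfy estimates that are linear at top order, so the solution stays regular up to the final slice. This slice is spacelike, and the two lateral boundaries are null and spacelike. Local existence and uniqueness for the vacuum equations \cite{CBG} extend the spacetime past the slice, and the gauge extends by solving ordinary differential equations. Hence the solution fills the region. Past-directed causal curves stay in the region until they reach $T=0$, so it is a development of the data. Part (1) follows from \eqref{abounds} and \eqref{transport}.

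We next estimate $\psi=\varphi-\varphi^\circ$ with the weight $\gamma'=1+3\delta$. It satisfies \eqref{bianchi} with additional sources $\fa\cdot Z\varphi^\circ$ and $\fa\cdot\varphi^\circ$. By \eqref{initial}, $\|\psi\|_{\gamma'}$ is bounded at $T=0$. Since $\gamma'\le\gamma+1$, the energy estimate on a bounded interval of $T$ proves (3).

For (2), we use the pair $k=0$ alone. Proposition \ref{linear} gives $\varphi_0^\circ,\varphi_1^\circ=O(|u|^{-1}\xi^{3/2})$. Since $\gamma'\le2\gamma$, we also have $\|a_1\varphi_2\|_{\gamma'}\le C\xi^{1-6\delta}$. In \eqref{energy} the two coefficients are now $6\delta$ and $3$. Hence the energy $\mathcal E_0\simeq\|(\psi_0,\psi_1)\|^2_{\gamma'}$ satisfies
\[
\mathcal E_0'\le(-6\delta+C\xi^{1/2}+C\varepsilon_0)\mathcal E_0+C\xi^{1-6\delta}\mathcal E_0^{1/2}.
\]
It follows that $\|\psi_0\|_{\gamma'}\le C\xi^\delta$. Since $\Psi_0=|u|s^{-3}\varphi_0$, this is (2). \qed

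\section{The Data at Null Infinity}
Let $\mathcal C$ be the null hypersurface $u=-R$, and let $\Sigma=\mathcal C\cap M$. In this section and the next we multiply $g$ by $R^{-2}$ and divide all lengths by $R$. The symbols $\alpha^\circ,\beta^\circ,\rho^\circ,h^\circ,m^\circ$ now denote the rescaled linear fields on the cone $u=-1$, which are of size $R^{-1}$. Put
\[
\varepsilon=R^{2\delta-1},\qquad \eta=R^{-1-3\delta},
\]
so that $\varepsilon^2\le\eta$. The derivative $u\pl_u$ in our convention on $O$-terms becomes $R\pl_R$.

A labeling of the generators of $\mathcal C$ by $\theta\in S^2$ is \emph{adapted} if two conditions hold. The conformal classes of the sections converge to that of $\sg$, and $\theta=x/|x|+O(\varepsilon)$ on $\Sigma$. Given such a labeling, the luminosity distance $r$ is defined by $dA=r^2d\sg$, and we write $\sigma=r^2q$.

\begin{proposition}\label{metric}
Adapted labelings exist. For any of them, $r=1+w$ on $\Sigma$ with $w=O(\varepsilon)$, and
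\begin{equation}\label{qexp}
q=\sg+\frac Cr+h^\circ(r)+O(\eta r^{-1-\delta}),
\end{equation}
where $C=O(\varepsilon)$ is traceless.
\end{proposition}
\begin{proof}
In the labels of Section 4 we have $\sigma=\mathsf J^t\mathsf J$. The Jacobi endomorphism $\mathsf J$ satisfies $\pl_s^2\mathsf J=-\alpha\mathsf J$, and both $\mathsf J$ and $\pl_s\mathsf J$ are $I+O(\varepsilon)$ at $s=1$. By Proposition \ref{exterior}, $\alpha=\alpha^\circ+O(\eta s^{-3-\delta})$. Hence $\mathsf J=s(I+O(\varepsilon))$. Integrating twice from infinity gives
\[
\mathsf J=s\mathsf J_\infty+\mathsf J_0+\tfrac12sh^\circ(s)+O(\eta s^{-\delta}),
\]
where $\mathsf J_\infty-I$ and $\mathsf J_0$ are $O(\varepsilon)$ and independent of $s$. Thus
\[
s^{-2}\sigma=\sigma_\infty+s^{-1}\sigma_1+h^\circ(s)+O(\eta s^{-1-\delta}),
\]
with $\sigma_\infty-\sg$ and $\sigma_1$ of size $\varepsilon$. Uniformization of a metric near $\sg$ provides an adapted labeling. In any such labeling, $\sigma_\infty=e^{2\lambda}\sg$ with $\lambda=O(\varepsilon)$, and $r=e^\lambda s+O(\varepsilon)$. Normalizing the determinant gives \eqref{qexp}.
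\end{proof}

The expansion \eqref{BSexp} implies $r^3(K-\frac14|H|^2)\to2m$ on the spheres of constant $r$. We take this as the definition of the mass aspect of $\mathcal C$.

\begin{proposition}\label{massaspect}
On the spheres of constant $r$, with $L=\pl_r$, we have
\[
\zeta=-\frac{\dvo C}{2r}+O(\varepsilon r^{-1-\delta}),\qquad r^3\big(K-\tfrac14|H|^2\big)=2m+O(\varepsilon r^{-\delta}),
\]
for a function $m=m^\circ+O(\eta)$.
\end{proposition}
\begin{proof}
Here $\tr\chi=2/r$ and $\hat\chi=\frac12r^2\pl_rq$. So \eqref{ray} gives $\varkappa=O(\varepsilon^2r^{-3})$, and \eqref{zeta} becomes
\begin{equation}\label{zetar}
\pl_r(r^2\zeta)=\tfrac12r^2\dvo\pl_rq+O(\varepsilon^2r^{-1}).
\end{equation}
On the sphere $r=2$, all quantities differ from their Minkowskian values by $O(\varepsilon)$. The expansion of $\zeta$ follows, and \eqref{trchib} shows that $r\tr\chib$ is bounded.

Following \cite{CK}, consider the mass aspect function
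\[
\mu=r^3\big(K-\tfrac14|H|^2\big)-r\dvo\zeta=rK(q)+\tfrac12r^2\tr\chib-r\dvo\zeta.
\]
We have $K(q)=1+\frac12\dvo\dvo(q-\sg)+O(\varepsilon^2r^{-2})$. By \eqref{trchib} and \eqref{zetar}, all linear terms cancel in $\pl_r\mu$, which leaves $\pl_r\mu=O(\varepsilon^2r^{-2})$. Therefore $m$ exists, and
\[
2m=\mu|_{r=2}-\tfrac12\dvo\dvo C+O(\varepsilon^2).
\]
At $r=2$ we use \eqref{GC}, Proposition \ref{exterior}(3) and \eqref{qexp}. They give
\[
\mu=-r^3\rho^\circ-r^3\dvo\beta^\circ-\tfrac12r^2\dvo\dvo\pl_rh^\circ+\tfrac12\dvo\dvo C+O(\eta).
\]
The identity \eqref{linid} completes the proof.
\end{proof}

\begin{proposition}\label{flux}
The limit $\tilde J^k$ in \eqref{Jdef} exists on $\mathcal C$. Let $\mathcal I=\int_\Sigma\zeta(Y)\,dA$, computed in the adapted labeling with $L=\pl_r$. Then
\begin{equation}\label{Jcone}
8\pi\tilde J^k=-\mathcal I+\frac14\int_{S^2}C\cdot\Lie_Yh^\circ(1)+O(\varepsilon\eta).
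\end{equation}
\end{proposition}
\begin{proof}
Foliate $\mathcal C$ by the sections $r=t+\phi(t)w(\theta)$, $t\ge1$. Here $\phi$ is a cutoff equal to $1$ near $t=1$ and to $0$ for $t\ge2$. Take $L=\pl_t$. By \eqref{zeta},
\[
\frac d{dt}\int\zeta(Y)\,dA=-\int\hat\chi\cdot\nabla Y\,dA+\int\big(\tfrac12\tr\chi+\varkappa\big)\dv Y\,dA.
\]
We have $\dv Y=2Y(r)/r$, which vanishes for $t\ge2$. By \eqref{ray}, $\frac12\tr\chi+\varkappa=r_t/r+r_{tt}/r_t+O(\varepsilon^2)$. So the last integrand is $O(\varepsilon^3)$ plus a function of $t$ and $w$ times $Y(w)$, and the latter integrates to zero. Evaluating the first integral, we find
\[
8\pi\tilde J^k=-\mathcal I+\frac14\int_1^\infty\!\int_{S^2}r^2\,\pl_rq\cdot\Lie_Yq\;d\sg\,dr+O(\varepsilon^3),
\]
provided that the integral converges. The cubic terms have been absorbed; they decay like $\varepsilon^3r^{-2}$.

Insert \eqref{qexp}. The only term that is not integrable in $r$ is $-r^{-1}C\cdot\Lie_YC$, and its integral over $S^2$ is zero. The remainder in \eqref{qexp} contributes $O(\varepsilon\eta)$. The term quadratic in $h^\circ$ vanishes by Lemma \ref{schur} and Proposition \ref{linear}(2). The cross terms are
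\[
-\frac14\int_1^\infty\!\int_{S^2}C\cdot\Lie_Y\pl_r(rh^\circ)=\frac14\int_{S^2}C\cdot\Lie_Yh^\circ(1).\qedhere
\]
\end{proof}

\section{Limit of Angular Momentum}
A \emph{marking} of $\Sigma$ consists of a diffeomorphism from $\Sigma$ to $S^2$ and a choice of $L$. We compare two markings, which differ by $O(\varepsilon)$. The \emph{Bondi marking} consists of the adapted labeling and $L=\pl_r$. The \emph{slice marking} consists of $x/|x|$ and $L=n+\nu$.

Given a marking, write $dA=(1+w)^2d\sg$, and let $\hat\sigma$ be the $\sg$-traceless part of $\sigma$. Let $a,p,\pb,z$ be the closed potentials of $\hat\sigma,\hat\chi,\hat\chib,\zeta$, and put
\[
\vartheta=\tr\chi-2+2z,\qquad \underline\vartheta=\tr\chib+2+2z,\qquad \tilde w=w-\tfrac14\La a.
\]
All of these are $O(\varepsilon)$. Let $B$ be the closed potential of $\beta^\circ$ at $r=1$. We linearize \eqref{GC} and use Propositions \ref{linear}(3) and \ref{exterior}(3). Modulo constants and $O(\eta)$, this gives
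\begin{equation}\label{linGC}
\begin{gathered}
\vartheta=(\La+2)p+2B,\qquad \underline\vartheta=(\La+2)\pb+2B,\\
(\La+2)\tilde w=\rho^\circ-\tfrac12(\La+2)(p-\pb).
\end{gathered}
\end{equation}

Let $X$ be the co-closed vector field, orthogonal to the rotations, such that $\Lie_X\sg$ is the co-closed part of $\hat\sigma$. Define
\begin{align*}
\mathcal I_\sharp&=\int_\Sigma\zeta(Y)\,dA+2[z,w]-\int_{S^2}\zeta(\Lie_YX),\\
\mathcal Q&=\tfrac12[p,(\La+2)\pb]+[p-\pb,B].
\end{align*}

\begin{lemma}\label{invariant}
Up to $O(\varepsilon\eta)$, the numbers $\mathcal I_\sharp$ and $\mathcal Q$ are the same in the two markings.
\end{lemma}
\begin{proof}
The potentials $p$ and $\pb$ change by $O(\varepsilon^2)$, which proves the claim for $\mathcal Q$. For $\mathcal I_\sharp$ we compute modulo $O(\varepsilon\eta)$.

Replacing $L$ by $e^\lambda L$ changes the first term by $-\int Y(\lambda)(1+2w)=2[\lambda,w]$ and the second by $-2[\lambda,w]$. The third term is unchanged.

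Now pull back by the flow of a vector field $X'=O(\varepsilon)$. The first term changes by $\int\zeta(\Lie_YX')$. The closed part of $X'$ contributes $-[z,\dvo X']$. This cancels the change of the second term, because $w$ changes by $\frac12\dvo X'$. The co-closed part of $X'$ is added to $X$, apart from a rotation field, so its contribution cancels the change of the third term. Finally, a rotation field contributes $O(\varepsilon\eta)$. Indeed, in the slice marking $\zeta=-k(\nu,\cdot)$ is odd up to $O(\eta)$, while rotation fields are even.
\end{proof}

\begin{lemma}\label{bondimark}
With $w$ taken in the Bondi marking,
\[
8\pi J^k=-\mathcal I_\sharp+\mathcal Q+2[B_1,w_1]+O(\varepsilon\eta).
\]
\end{lemma}
\begin{proof}
In the Bondi marking, Proposition \ref{metric} gives, up to $O(\eta)$,
\begin{equation}\label{onSigma}
\hat\sigma=C+h^\circ(1),\qquad 2\hat\chi=-C+\pl_rh^\circ(1),\qquad \vartheta=2(z-w).
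\end{equation}

Consider first the co-closed potentials. By the Ricci and Codazzi equations, those of $\zeta$ and $\hat\chi$ are subordinate to $\underline m^\circ$ up to $O(\eta)$. By \eqref{onSigma}, so are those of $C$ and $\hat\sigma$. Lemma \ref{schur} therefore removes the last term of $\mathcal I_\sharp$ and the co-closed part of the integral in \eqref{Jcone}.

Let $A$ and $A'$ be the closed potentials of $h^\circ(1)$ and $\pl_rh^\circ(1)$. Up to $O(\eta)$,
\begin{equation}\label{cpot}
c=-2p+A',\qquad a=-2p+A'+A.
\end{equation}
The functions $A$, $A'$, $B$ and $\rho^\circ$ are subordinate to $m^\circ$, so all brackets among these five functions vanish. We write $\equiv$ for equality modulo $O(\varepsilon\eta)$. Since $2[z,w]\equiv[\vartheta,w]$, Propositions \ref{massaspect} and \ref{flux} give
\begin{align*}
8\pi J^k&\equiv-\mathcal I+\tfrac14[c,\D A]-[c,m^\circ]\\
&\equiv-\mathcal I_\sharp+[\vartheta,w]-\tfrac12[p,\D A]+2[p,m^\circ].
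\end{align*}
Now split $[\vartheta,w]=[\vartheta,\tilde w]+\frac14[\vartheta,\La a]$. By \eqref{linGC} and \eqref{cpot},
\begin{align*}
[\vartheta,\tilde w]&\equiv[p,(\La+2)\tilde w]+2[B,\tilde w]\equiv[p,\rho^\circ]+\mathcal Q+2[B_1,w_1],\\
\tfrac14[\vartheta,\La a]&\equiv\tfrac12[p,\D(A+A')]+[p,\La B].
\end{align*}
Adding these, we obtain
\[
8\pi J^k\equiv-\mathcal I_\sharp+\mathcal Q+2[B_1,w_1]+\big[p,\ \rho^\circ+\La B+\tfrac12\D A'+2m^\circ\big].
\]
The second entry of the last bracket vanishes by \eqref{linid}.
\end{proof}

In the rescaled coordinates, $\Sigma$ is a graph $|x|=1+f(\theta)$ with $f=O(\varepsilon)$.

\begin{lemma}\label{slicemark}
We have $B_1=3R^{-1}P\cdot\theta$ and
\[
-\mathcal I_\sharp+\mathcal Q=8\pi R^{-2}J^k_{\ADM}-2[B_1,f_1]+O(\varepsilon\eta).
\]
\end{lemma}
\begin{proof}
We use the slice marking. Let $p_I$ be the closed potential of the traceless second fundamental form of $\Sigma$ in $M$, and let $p_k$ be that of the traceless part of $k|_\Sigma$. Then $p=p_k+p_I$ and $\pb=p_k-p_I$. Put $G=\tr_\Sigma k+2z=\frac12(\vartheta+\underline\vartheta)$. By \eqref{linGC}, modulo constants and $O(\eta)$,
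\[
G=(\La+2)p_k+2B.
\]
It follows that $\mathcal Q\equiv[p_I,G]$.

By \eqref{RT}, we have up to $O(\eta)$
\begin{equation}\label{parity}
w=w^0+f,\qquad p_I=p_I^0-f_{\ell\ge2},
\end{equation}
where $w^0$ and $p_I^0$ are determined by $h$ and are even. To the same accuracy $\hat\sigma$ is even, while $\zeta$, $z$, $p_k$ and $G$ are odd and determined by $\kappa$. Hence
\[
\mathcal Q\equiv[G,f_{\ell\ge2}],\qquad \mathcal I_\sharp\equiv\int_\Sigma\zeta(Y)\,dA+2[z,f].
\]

The vector field tangent to $\Sigma$ that projects to $Y$ is $Y_0+Y(f)\pl_{|x|}$, where $Y_0$ is the Euclidean rotation. Since $\Pi(\nu,\nu)=-\tr_\Sigma k$,
\[
\int_\Sigma\zeta(Y)\,dA\equiv-\int_\Sigma\Pi(\nu,Y_0)\,dA+[\tr_\Sigma k,f].
\]
The momentum constraint gives $\dv(\Pi(Y_0,\cdot))=\frac12\Pi\cdot\Lie_{Y_0}\bar g$. The leading term on the right is odd, so it integrates to zero over each coordinate sphere. Before rescaling, the remainder contributes $O(R^{-\delta_0})$, and the region between $\Sigma$ and $\{|x|=R\}$ contributes $O(R^{\delta-1})$. Thus $\int_\Sigma\Pi(\nu,Y_0)\equiv8\pi R^{-2}J^k_{\ADM}$. Altogether,
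\[
-\mathcal I_\sharp+\mathcal Q\equiv8\pi R^{-2}J^k_{\ADM}-[G_1,f_1].
\]

Finally, up to $O(\eta)$ we have $G_1=2B_1$ and
\[
8\pi R^{-1}P_i=\int_{S^2}\big(\theta^i\tr_\Sigma k+\zeta(\na\theta^i)\big)=\int_{S^2}G\,\theta^i.
\]
Both $B_1$ and $R^{-1}P$ are exactly proportional to $R^{-1}$, so $B_1=3R^{-1}P\cdot\theta$.
\end{proof}

We now return to the original scale.

\begin{theorem}\label{limit}
Suppose that the vacuum data satisfy \eqref{RT}, and let $s=|x|-f$ be a radial function. On the null hypersurface $u=-R$, in any adapted labeling,
\begin{equation}\label{Jfinal}
J=J_{\ADM}+b(R)\times P+O(R^{-\delta}),\qquad b(R)=\frac3{4\pi}\int_{S^2}(|x|-r)\big|_\Sigma\,\theta.
\end{equation}
Moreover, the mass aspect and the potentials $c,\cb$ of the shear satisfy
\begin{equation}\label{limits}
m=m^\circ+O(R^{-3\delta}),\quad c=c^\circ+2f_{\ell\ge2}+O(R^{-3\delta}),\quad \cb=\cb^\circ+O(R^{-3\delta}),
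\end{equation}
where $f$ is evaluated on $\Sigma$, and $c^\circ,\cb^\circ$ depend only on $h$ and $\kappa$. The errors in \eqref{limits} may be differentiated by $R\pl_R$.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{invariant}, \ref{bondimark} and \ref{slicemark}, and note that $R^2\varepsilon\eta=R^{-\delta}$. This gives
\[
J^k=J^k_{\ADM}-\frac3{4\pi}[P\cdot\theta,\ b\cdot\theta]+O(R^{-\delta}).
\]
The bracket equals $\frac{4\pi}3(P\times b)^k$, which proves \eqref{Jfinal}. The expansions \eqref{limits} follow from Proposition \ref{massaspect}, from \eqref{cpot} and \eqref{parity}, and from the determination of the co-closed potentials in the proof of Lemma \ref{bondimark}.
\end{proof}

\section{Bondi-Sachs Coordinates and the Balance Law}
\begin{proposition}\label{coordinates}
There are Bondi-Sachs coordinates as in Theorem \ref{main}. The function $-u|_M$ is a radial function, and the angular coordinates are an adapted labeling.
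\end{proposition}
\begin{proof}
Apply Proposition \ref{exterior} with $s=|x|$ and with $\delta/2$ in place of $\delta$. Put $\varsigma=1/s$. For a covector $\varpi$,
\[
s^2g^{-1}(\varpi,\varpi)=\varpi(\pl_\varsigma)\,\varpi(\Lb)+|\varpi(se)|^2,
\]
where
\[
\Lb=2\pl_u+\frac{a_9}{|u|}+\Big(\varsigma^2-\frac{\varsigma a_{10}}{|u|}\Big)\pl_\varsigma,\qquad se=(I+a_2)v-\varsigma a_4\pl_\varsigma.
\]
The coefficients $a_i$ here are $O(|u|^{\delta-1})$. They extend continuously to $\mathscr I^+=\{\varsigma=0\}$, together with their derivatives along $\pl_u$, $\pl_\theta$ and $\varsigma\pl_\varsigma$. Let $\mathsf N$ and $E_A$ be the limits of $\frac12\Lb$ and $se_A$. They are tangent to $\mathscr I^+$. Let $\sigma_\infty$ be the degenerate metric with kernel $\mathsf N$ for which the $E_A$ are orthonormal.

Modulo $L$, the commutator $[\Lb,se_A]$ is the sum of a multiple of $se_A$, a rotation of it, and $-\chib(e_A)_B\,se_B$. Since $\chib(e)=(a_5-I)/s\to0$, the flow of $\mathsf N$ preserves the conformal class of $\sigma_\infty$. Along each integral curve of $\mathsf N$, the angle $\theta$ has a limit $\theta'=\theta+O(|u|^{\delta-1})$ as $u\to-\infty$, and $\sigma_\infty\to\sg$. Therefore $\sigma_\infty=e^{2\lambda}\theta'^*\sg$ with $\lambda=O(|u|^{\delta-1})$.

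Define $u'$ on $\mathscr I^+$ by $\mathsf Nu'=e^{-\lambda}$. Then $u'=u+O(|u|^\delta)$. The function $u'$ is determined up to adding a function of $\theta'$, which is the supertranslation freedom.

We extend $u'$ by solving the eikonal equation. Rescale the region where $|u|$ is comparable to $R$. For covectors near $du$, the equation can be solved for $\pl_\varsigma u'$. It becomes a Hamilton-Jacobi equation with time variable $\varsigma$. The Hamiltonian is continuous in $\varsigma$ and has uniformly bounded derivatives in the other variables. Its characteristic equations contain no $\varsigma$-derivative of the Hamiltonian. The function $u$ is a solution, and the rescaled boundary value of $u'$ differs from it by $O(R^{\delta-1})$. So the method of characteristics gives a solution all the way to $M$, with $u'=u+O(|u|^\delta)$.

Transport $\theta'$ along the characteristics. Then $-u'|_M$ is a radial function, the level sets of $u'$ are the associated null hypersurfaces, and $\theta'$ is an adapted labeling. The luminosity distance satisfies $r/s\to e^\lambda$, together with the derivatives listed above. In the coordinates $(u',1/r,\theta')$, the tensor $r^2g^{-1}$ therefore tends to $2\pl_{u'}\pl_{1/r}+\sg^{-1}$. Dropping the primes, we have \eqref{BS} with $U\to1$, $W\to0$ and $q\to\sg$.

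The expansion of $q$ is Proposition \ref{metric}. For the metric \eqref{BS} and $L=\pl_r$, we have (compare \cite[Section 3]{KWY})
\begin{gather*}
\varkappa=\pl_r\log U,\qquad \zeta_A=\frac{r^2}{2U}q_{AB}\pl_rW^B-\frac12\pl_A\log U,\\
|H|^2=\frac4{Ur}\Big(\frac Vr+\dvo W\Big).
\end{gather*}
The rest of \eqref{BSexp} now follows from Proposition \ref{massaspect} and the bound on $\varkappa$ in its proof.
\end{proof}

\begin{proposition}\label{fluxlaw}
In these coordinates,
\[
\pl_u\tilde J^k=-\frac1{32\pi}\int_{S^2}\pl_uC\cdot\Lie_YC.
\]
\end{proposition}
This is the usual flux formula; compare \cite{CKWWY}. We give a proof that needs only \eqref{BSexp}.
\begin{proof}
Let $\gamma$ and $\mathsf K$ be the metric and second fundamental form of the timelike cylinder of constant $r$. The tensor $\mathsf P=\mathsf K-(\tr\mathsf K)\gamma$ is divergence-free by the Codazzi equation. Hence
\[
\Big[\int_{\Sigma_{u,r}}\zeta(Y)\,dA\Big]_{u_1}^{u_2}=-\frac12\int\mathsf P^{ab}\Lie_Y\gamma_{ab}\,dV_\gamma.
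\]
The Minkowskian value of $\mathsf P^{ab}dV_\gamma$ is invariant under $Y$. It therefore contributes zero and may be subtracted.

In a Minkowskian orthonormal frame, $\Lie_Y\gamma=O(r^{-1})$, and its angular block is $r^{-1}\Lie_YC+O(r^{-1-\delta})$. In the same frame, \eqref{BSexp} gives
\[
\mathsf K_{AB}=\frac{\delta_{AB}-\frac12\pl_uC_{AB}}r+O(r^{-1-\delta}),\qquad \mathsf K_{uA}=O(r^{-2}),\qquad \mathsf K_{uu}=O(r^{-1}).
\]
So $\mathsf P$ differs from its Minkowskian value by $-\frac1{2r}\pl_uC$, a multiple of $\delta_{AB}$ of size $r^{-1}$, and $O(r^{-1-\delta})$. Since $\Lie_YC$ is traceless, the right side above tends to $\frac14\int_{u_1}^{u_2}\!\int_{S^2}\pl_uC\cdot\Lie_YC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The coordinates are given by Proposition \ref{coordinates}, and (1) is Proposition \ref{flux}. By \eqref{limits},
\[
\pl_um=O(|u|^{-1-3\delta}),\qquad \pl_u\cb=O(|u|^{-1-3\delta}),\qquad \pl_uC=O(|u|^{\delta-1}).
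\]
The coefficient of $r^{-2}$ in the equation $\operatorname{Ric}_{uu}=0$ involves only the terms displayed in \eqref{BSexp}. It is the mass loss formula \cite{BVM,Sachs}
\[
\pl_um=\tfrac14\D\,\pl_uc-\tfrac18|\pl_uC|^2.
\]
Hence $\pl_uc=O(|u|^{-1-3\delta})$, which proves (2).

It follows that $C$ has a limit as $u\to-\infty$. By Proposition \ref{fluxlaw}, so do $\tilde J$ and $J$. By \eqref{Jfinal}, the vector $b(R)\times P$ converges, and its limit has the form $b\times P$. This proves (3). Integrating Proposition \ref{fluxlaw} from $u=-\infty$ proves (4).
\end{proof}

\begin{remark}
The data $(\bar g,-k)$ also satisfy \eqref{RT}, so Theorem \ref{main} applies to past null infinity. Time reversal changes the sign of angular momentum, and by \eqref{legendre} it replaces $m^\circ(\theta)$ by $m^\circ(-\theta)$. Thus, when $P=0$, the limits of $J$ at spatial infinity along past and future null infinity both equal $J_{\ADM}$. No relation between the two supertranslation frames is needed.
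\end{remark}

\section{Example: Time-Symmetric Data}
We show that the last term of \eqref{Jdef} cannot be omitted, even when $k=0$. Let $S=\theta^1\theta^2$, a spherical harmonic with $\ell=2$. On $\R^3\setminus\{0\}$ consider the even tensor
\[
\mathsf h=|x|\,F(S)_{AB}\,d\theta^Ad\theta^B-\frac S{|x|}\,\delta_{ij}dx^idx^j.
\]
The two terms have linearized scalar curvatures $12S|x|^{-3}$ and $-12S|x|^{-3}$. The radial component of the linearized Ricci tensor of $\mathsf h$ is $-2S|x|^{-3}$.

Cut off $\mathsf h$ near the origin, multiply it by a small $\epsilon\neq0$, and add it to the Euclidean metric. The resulting metric has small scalar curvature, of order $|x|^{-4}$. It is therefore conformal to a scalar-flat metric $\bar g$, with a conformal factor of the form $1+\mathrm{const}\cdot|x|^{-1}+O(|x|^{-2}\log|x|)$. The complete vacuum data $(\R^3,\bar g,0)$ satisfy \eqref{RT}, and $P=J_{\ADM}=0$. By \eqref{legendre},
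\[
m^\circ=\mathrm{const}-2\epsilon S.
\]

Take the radial function with $f=\lambda Y^3(S)$, where $\lambda\in\R$. Theorem \ref{limit} gives, as $R\to\infty$,
\[
J^3\to0,\qquad \tilde J^3\to\frac1{8\pi}\int_{S^2}c^\circ Y^3(m^\circ)-\frac{\epsilon\lambda}{2\pi}\int_{S^2}\big(Y^3(S)\big)^2.
\]
As $\lambda$ varies, the Dray-Streubel limit takes every real value. The Chen-Wang-Yau limit is always the ADM value.

\end{document}
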